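\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random orthonormal polynomials]{Random orthonormal polynomials: rough measures and the strong law for the number of real roots}
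\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
$$F_n(x)=\sum_{j=0}^n\xi_jp_j(x),$$
where the $\xi_j$ are independent and centered, and the $p_j$ are the orthonormal polynomials of a compactly supported measure $\mu$ on $\R$. We prove that, on any interval where $d\mu/dx>0$ almost everywhere, the number of real roots of $F_n$ is $1/\sqrt3$ times the number of zeros of $p_n$, up to $o(n)$. Nothing else is assumed about $\mu$ or the $p_j$.

The asymptotics hold in mean under Lindeberg's condition and in the domain of attraction of the normal law. They hold almost surely for identically distributed coefficients of finite variance, and with exponentially high probability for subgaussian ones. We also count the roots on the whole line and treat exponential weights. Finite variance is necessary for the strong law, and the error $o(n)$ cannot be improved.

Earlier results for non-Gaussian coefficients and compact support required $2+\ep$ moments, local two-sided bounds on the density, and locally bounded $p_j$. Our theorem is new for Gaussian coefficients too.
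\end{abstract}

\maketitle

\section{Introduction}

The number of real roots of a random function depends strongly on the basis in which the function is expanded. Given real functions $p_0,p_1,\dots$ and independent real random variables $\xi_0,\xi_1,\dots$, put
$$F_n(x)=\xi_0p_0(x)+\dots+\xi_np_n(x).$$
Let $N_n(I)$ be the number of roots of $F_n$ in $I\subset\R$, counted with multiplicity, with $N_n=0$ if $F_n\equiv0$.

For $p_j(x)=x^j$ and Gaussian coefficients, Kac \cite{Kac} found that $\E N_n(\R)\sim\frac2\pi\log n$. Ibragimov and Maslova \cite{IM} extended this to centered laws in the domain of attraction of the normal law. A random trigonometric polynomial of degree $n$ has $2n/\sqrt3+o(n)$ roots per period on average. Flasche \cite{Fl} proved this for all centered iid coefficients of finite variance, and Angst and Poly \cite{AP} obtained an almost sure version under stronger assumptions.

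This paper concerns orthonormal bases. Let $\mu$ be a positive measure on $\R$ with finite moments and infinite support, and write its Lebesgue decomposition as
$$d\mu=w(x)\,dx+d\mu_s .$$
From now on $p_j$ is the orthonormal polynomial of $\mu$ with degree $j$ and positive leading coefficient. For a compact set $\K$ of positive logarithmic capacity, $\nu_\K$ denotes its equilibrium measure. Das \cite{Das} treated Gaussian sums of Legendre polynomials, and the following general result is from \cite{LPX1}.

\begin{theorem}[Lubinsky--Pritsker--Xie, 2016]\label{t.lpx}
Let $d\mu=w\,dx$ have as its support a finite union $\K$ of compact intervals. Suppose that for each $\ep>0$ there is a closed set $S_\ep$ of measure less than $\ep$ such that $w$ and $1/w$ are essentially bounded on $\K\setminus S_\ep$. If the $\xi_j$ are standard Gaussian, then
\begin{equation}\label{e.classical}
\E N_n(I)=\frac{\nu_\K(I)}{\sqrt3}\,n+o(n)
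\end{equation}
for $I=\R$ and for every compact interval $I\subset\K\setminus S_\ep$.
\end{theorem}

Do, Nguyen and Vu \cite[Theorems 1.4 and 1.5]{DNV} were the first to go beyond the Gaussian law.

\begin{theorem}[Do--Nguyen--Vu, 2020]\label{t.dnv}
Let $d\mu=w\,dx$ have as its support a finite union $\K$ of compact intervals. Suppose that $w$, $1/w$ and $\sup_j|p_j|$ are essentially bounded on each compact interval in the interior of $\K$. Let the $\xi_j$ have mean zero and variance one, with $\sup_j\E|\xi_j|^{2+\ep}<\infty$ for some $\ep>0$. Then \eqref{e.classical} holds for every compact interval $I$ in the interior of $\K$. If the $\xi_j$ are identically distributed, it also holds for $I=\R$.
\end{theorem}

Later, Aguirre, Nguyen and Wang \cite{ANW} proved exponential concentration of $N_n(I)$, and hence a strong law, on interior intervals. They assume that $\mu$ is regular in the sense of \cite{ST}, and that near $I$ it has a positive continuous density and uniformly bounded $p_j$. Their coefficients are iid, and either are bounded away from $0$ and $\infty$ in modulus, or have a bounded density and satisfy a logarithmic Sobolev inequality. Exponential weights on $\R$ were treated in \cite{LPX2} for Gaussian coefficients, and by Do, Lubinsky, Nguyen, Nguyen and Pritsker \cite{DLNNP} for coefficients with bounded $2+\ep$ moments.

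We show that the positivity of $w$ is the only hypothesis on $\mu$ that is needed. For the coefficients, which are always real and independent, we use three conditions, in increasing order of strength.

\begin{enumerate}[\bf C1.]
\item Either the $\xi_j$ have mean zero and variance one and satisfy Lindeberg's condition
\begin{equation}\label{e.lind}
\frac1n\sum_{j=0}^n\E\,\xi_j^2\one_{\{|\xi_j|>\ep\sqrt n\}}\to0\qquad\text{for all }\ep>0,
\end{equation}
or they are iid, centered, nondegenerate and in the domain of attraction of the normal law.
\item The $\xi_j$ have mean zero and variance one, and either they are iid or $\sup_j\E|\xi_j|^{2+\ep}<\infty$ for some $\ep>0$.
\item The $\xi_j$ have mean zero and variance one, and $\sup_j\E\exp(c_0\xi_j^2)<\infty$ for some $c_0>0$.
\end{enumerate}

Let $Z_n(I)$ be the number of zeros of $p_n$ in $I$. Our main theorem compares $N_n$ with $Z_n$.

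\begin{theorem}\label{t.main}
Let $\mu$ be compactly supported, and let $I$ be an interval of positive length on which $w>0$ almost everywhere. Put
$$\Delta_n=\frac1n\Big(N_n(I)-\frac{Z_n(I)}{\sqrt3}\Big).$$
\begin{enumerate}[\rm(i)]
\item Under {\bf C1}, $\E|\Delta_n|\to0$.
\item Under {\bf C2}, $\Delta_n\to0$ almost surely.
\item Under {\bf C3}, for each $\ep>0$ there is $c>0$ such that $\P(|\Delta_n|>\ep)\le e^{-cn}$ for all large $n$.
\end{enumerate}
\end{theorem}

The measure need not be regular, and $Z_n(I)/n$ need not converge. When $w$ is positive on the whole support, we recover the classical limit.

\begin{theorem}\label{t.global}
Let the support $\K$ of $\mu$ be a finite union of nondegenerate compact intervals, with $w>0$ almost everywhere on $\K$. More generally, let $\K$ be compact with positive capacity, and let $\nu_\K$ be absolutely continuous with respect to $w\,dx$. Then for every interval $I$, including $I=\R$, statements {\rm(i)--(iii)} hold with
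$$\Delta_n=\frac{N_n(I)}n-\frac{\nu_\K(I)}{\sqrt3}.$$
\end{theorem}

Part (i) contains Theorems \ref{t.lpx} and \ref{t.dnv}. It allows unbounded $p_j$, an arbitrary singular part, and densities for which $\log w$ is integrable on no interval. It also removes the assumption of identical distribution for $I=\R$, as predicted in \cite[Remark 1.6]{DNV}.

The method applies to unbounded supports as well. Let $d\mu=e^{-2Q}dx$, where $Q$ is even and $e^{-Q}$ is in the class $\mathcal F(C^2)$ of \cite{LL1}. This means that $Q$ is convex and $C^1$, $Q(0)=0$, $Q(x)\to\infty$ as $x\to\infty$, $Q''$ exists on $(0,\infty)$ with $QQ''\le C(Q')^2$, and $xQ'(x)/Q(x)$ is quasi-increasing on $(0,\infty)$ with infimum greater than $1$. Examples are $Q(x)=|x|^\alpha$ with $\alpha>1$. The Mhaskar--Rakhmanov--Saff number $r_n$ and the Ullman probability density $\rho_\alpha$ on $(-1,1)$ are defined by
\begin{equation}\label{e.mrs}
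\frac2\pi\int_0^1\frac{r_ntQ'(r_nt)}{\sqrt{1-t^2}}\,dt=n,\qquad
\rho_\alpha(x)=\frac\alpha\pi\int_{|x|}^1\frac{t^{\alpha-1}\,dt}{\sqrt{t^2-x^2}},\qquad
\rho_\infty(x)=\frac1{\pi\sqrt{1-x^2}}.
\end{equation}

\begin{theorem}\label{t.exp}
Let $Q$ be as above, with $xQ'(x)/Q(x)\to\alpha\in(1,\infty]$ as $x\to\infty$. Then for every interval $I$, including $I=\R$, statements {\rm(i)--(iii)} hold with
$$\Delta_n=\frac{N_n(r_nI)}n-\frac1{\sqrt3}\int_{I\cap(-1,1)}\rho_\alpha .$$
\end{theorem}

These are the weights of \cite[Theorem 2.2]{LPX2}. Part (i) gives the extension to the domain of attraction of the normal law that is proposed at the end of \cite[Section 2]{LPX2}.

The next theorem shows that the strong law needs finite variance, that regularity cannot replace the positivity of $w$, and that there is no general rate of convergence.

\begin{theorem}\label{t.sharp}
\begin{enumerate}[\rm(a)]
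\item Let $\mu$ be as in Theorem \ref{t.global}. If the $\xi_j$ are iid and $\E\xi_0^2=\infty$, then $\limsup_n N_n(\R)/n=1$ almost surely.
\item There is a regular measure with support $[-1,1]$ such that, for infinitely many $n$, every polynomial $\sum_{j=0}^n\pm p_j$ has at least $n-2$ real roots.
\item Let $\ep_n\to0$, $I=[-\frac12,\frac12]$ and $\K=[-1,1]$, and let the $\xi_j$ be standard Gaussian. There is a measure on $\K$ satisfying the hypotheses of Theorem \ref{t.dnv} such that $\E N_n(I)\ge n\nu_\K(I)/\sqrt3+\ep_nn$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Theorems \ref{t.global} and \ref{t.sharp}(a) give the following characterization. It applies in particular to all Jacobi polynomials.

\begin{corollary}
Let $\mu$ have support $[-1,1]$, with $w>0$ almost everywhere there. Let the $\xi_j$ be iid, centered and nondegenerate. Then $N_n(\R)/n\to1/\sqrt3$ almost surely if and only if $\E\xi_0^2<\infty$.
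\end{corollary}

\begin{remark}
In the arXiv version of \cite{DNV}, the error in \eqref{e.classical} for interior intervals is written as $o(n^{1-c})$. The proof there gives a power saving for the difference between $\E N_n(I)$ and its Gaussian counterpart, and then applies Theorem \ref{t.lpx}, whose error is $o(n)$. By Theorem \ref{t.sharp}(c), $o(n)$ is the correct error term. Our method does not recover that power saving, nor the range $\ep\ge n^{-c}$ in which \cite{ANW} proves concentration around the mean. Both were obtained under the stronger hypotheses recalled above.
\end{remark}

\section{Local limits of random orthonormal polynomials}\label{s.local}

The theorems above follow from a description of $F_n$ at scale $1/n$ around a typical point. We first identify that scale. Let
$$K_n(z,z')=\sum_{j=0}^np_j(z)p_j(z'),\qquad \nu_n=\frac1n\sum_{p_n(x)=0}\delta_x .$$
Below, $\Lambda$ is an infinite subset of $\N$, and limits in $n$ are taken along $\Lambda$.

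\begin{theorem}[Christoffel functions]\label{t.chr}
Let $\mu$ be any compactly supported measure. Suppose that $\nu_n\to\nu$ weakly along $\Lambda$, and let $\rho$ be the density of the absolutely continuous part of $\nu$. Then, in Lebesgue measure on $\{w>0\}$ and for every sequence $L_n\to\infty$,
$$\frac{w(x)K_n(x,x)}n\to\rho(x),\qquad \frac1n\sum_{j=0}^nw(x)p_j(x)^2\,\one_{\{w(x)p_j(x)^2>L_n\}}\to0 .$$
\end{theorem}

The first limit is known for regular measures, almost everywhere under a local Szeg\H o condition \cite{MNT91,To} and in $L^1$ on intervals where $w>0$ almost everywhere \cite{Si}. It is also known for ergodic Jacobi matrices \cite{ALS}. The second limit will replace the uniform bound on the $p_j$.

To cover exponential weights at the same time, we now let the measure depend on $n$. For $n\in\Lambda$, let $\mu_n$ be a measure whose absolutely continuous part has density $w_n$, and let $p_j=p_{j,n}$ be its orthonormal polynomials. For $v\in\R^{n+1}$ put
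$$F_v=\sum_{j=0}^nv_jp_j,\qquad \varphi_j=\sqrt{w_n}\,p_j,\qquad \tilde K_n(x,y)=\sum_{j=0}^n\varphi_j(x)\varphi_j(y),\qquad S(u)=\frac{\sin\pi u}{\pi u}.$$

\medskip
{\bf Local Condition L.} There are a bounded Borel set $A$ on which every $w_n$ is positive, an integrable function $\rho:A\to(0,\infty)$, and real Borel functions $\kappa_n$ with $\sup_n|\kappa_n(x)|<\infty$ for each $x\in A$, such that the following limits hold in measure on $A$.
\begin{enumerate}[(L1)]
\item $e^{2\kappa_n(x)u}\,w_n(x+u/n)/w_n(x)\to1$ for all $u\in\R$.
\item $\frac1n\tilde K_n(x+u/n,x+u'/n)\to\rho(x)S(\rho(x)(u-u'))$ for all $u,u'\in\R$.
\item $\frac1n\sum_{j=0}^n\varphi_j(x)^2\one_{\{|\varphi_j(x)|>L_n\}}\to0$ whenever $L_n\to\infty$.
\end{enumerate}

\begin{proposition}\label{p.L}
Condition {\bf L} holds in the following cases.
\begin{enumerate}[\rm(a)]
\item In the setting of Theorem \ref{t.chr}, with $\mu_n=\mu$, $\kappa_n=0$ and $A=\{w>0,\ \rho>0\}$.
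\item In the setting of Theorem \ref{t.exp}, with $\Lambda=\N$, $d\mu_n=r_ne^{-2Q(r_nx)}dx$, $A=(-1,1)$ and $\rho=\rho_\alpha$. Here $p_{j,n}(x)=p_j(r_nx)$.
\end{enumerate}
\end{proposition}

Let $\HH$ be the Polish space of entire functions that are real on $\R$, with the metric
$$\sum_{k\ge1}2^{-k}\min\Big(1,\sup_{|u|\le k}|f(u)-g(u)|\Big).$$
Let $X\in\HH$ be the centered Gaussian process with $\E X(u)X(u')=S(u-u')$. For $x\in A$ define
$$f_{v,x}(u)=\sqrt{\frac{w_n(x)}n}\;e^{-\kappa_n(x)u}F_v\Big(x+\frac un\Big),\qquad X_x(u)=\sqrt{\rho(x)}\,X(\rho(x)u).$$
A \emph{Lindeberg array} is a sequence of random vectors $\xi=\xi^{(n)}\in\R^{n+1}$, each with independent entries of mean zero and variance one, that satisfies \eqref{e.lind}.

\begin{theorem}[Local law]\label{t.local}
Assume Condition {\bf L}, and let $\xi$ be a Lindeberg array. For every Borel set $B\subset A$ and every bounded continuous $\Phi:\HH\to\R$,
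$$\int_B\Phi(f_{\xi,x})\,dx\to\int_B\E\Phi(X_x)\,dx\qquad\text{in probability.}$$
\end{theorem}

From this we deduce that the number of real roots is correct on a whole ball around $\xi$. In the setting of Theorem \ref{t.main}, \ref{t.global} or \ref{t.exp}, let $\B_n(\ep)\subset\R^{n+1}$ be the set of coefficient vectors for which $|\Delta_n|>\ep$.

\begin{theorem}[Stability]\label{t.robust}
For every Lindeberg array $\xi$ and every $\ep>0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\P\big(\dist(\xi,\B_n(\ep))<\delta\sqrt n\big)=0,$$
where $\dist$ is the Euclidean distance.
\end{theorem}

\section{Ideas of the proof}

Convergence in law of the local picture gives a lower bound for the number of real roots. The upper bound is the hard part, since a few short intervals might carry many roots. In \cite{DNV,DLNNP} this is excluded by anti-concentration inequalities.

We avoid anti-concentration by also counting the \emph{non-real} roots. The process $X$ has on average one complex zero per unit of real part, and a fraction $1/\sqrt3$ of these are real. The local law therefore produces about $Z_n(I)/\sqrt3$ real roots and about $(1-1/\sqrt3)Z_n(I)$ non-real roots with real part in $I$. But $F_n$ has only $Z_n(I)+o(n)$ roots with real part in $I$, so both lower bounds are sharp. The argument may discard any set of small Lebesgue measure, which is why convergence in measure is enough. This counting argument and the generality of Theorem \ref{t.chr} are the main new points.

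Several ingredients come from earlier work. The sine kernel limit at almost every point of $\{w>0\}$ is a theorem of Eichinger, Luki\'c and Simanek \cite{ELS}. The proof of Theorem \ref{t.chr} is a deterministic version of arguments of Deift and Simon \cite{DS} and Kotani \cite{Ko} for ergodic operators. Counting roots through the local picture at a random point is the approach of Angst and Poly \cite{AP}. Weak convergence of entire functions was combined with Hurwitz's theorem in \cite{IKM}. Deducing concentration from stability and isoperimetry goes back to Nazarov and Sodin \cite{NS}, and was done for real roots in \cite{NZ,ANW}.

\textbf{Organization.} Section \ref{s.tech} contains auxiliary estimates. The four results of Section \ref{s.local} are proved in Sections \ref{s.chr}--\ref{s.robust}. Theorems \ref{t.main}--\ref{t.exp} are proved in Section \ref{s.main}, and Theorem \ref{t.sharp} in Section \ref{s.sharp}.

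\textbf{Notation.} We write $|v|$ for the Euclidean norm of a vector and $|E|$ for the Lebesgue measure of a set. The Poisson kernel is $P_y(x)=y/(\pi(x^2+y^2))$. Constants $C$ may change from line to line and do not depend on $n$.

\section{Some technical estimates}\label{s.tech}

\subsection{Local upper bounds}
Around most points, a polynomial of degree $n$ grows moderately at scale $1/n$.

\begin{lemma}\label{l.doubling}
Let $F$ be a real polynomial of degree at most $n$, and let $\lambda>0$. For all real $x$ outside a set of measure at most $C/\lambda$, with $C$ absolute,
$$|F(x+u/n)|\le|F(x)|\exp(\lambda|u|+\lambda^2|u|^2)\qquad\text{for all }u\in\C.$$
\end{lemma}

\begin{proof}
Let $F\not\equiv0$ have roots $z_k$. Since $\log|1+\zeta|\le\Re\zeta+|\zeta|^2/2$,
$$\log\Big|\frac{F(x+u/n)}{F(x)}\Big|\le\frac{|u|}n\Big|\frac{F'(x)}{F(x)}\Big|+\frac{|u|^2}{2n^2}\sum_k\frac1{|x-z_k|^2}.$$
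The function $F'/F=\sum_k\Re\,(x-z_k)^{-1}$ is $\pi$ times the Hilbert transform of a positive measure of mass at most $n$. Indeed, a real root contributes a point mass and a non-real root contributes a Poisson kernel. By the weak type $(1,1)$ inequality, $|F'/F|\le\lambda n$ outside a set of measure $C/\lambda$.

By the Hardy--Littlewood maximal inequality, outside another set of measure $C/\lambda$ we have $\#\{k:|x-\Re z_k|\le r\}\le\lambda nr$ for all $r>0$. The $k$th closest root is then at distance at least $k/(\lambda n)$ from $x$, so $\sum_k|x-z_k|^{-2}\le2\lambda^2n^2$.
\end{proof}

\begin{lemma}[Boundedness]\label{l.bound}
Assume Condition {\bf L}.
\begin{enumerate}[\rm(a)]
\item For all $\eta,M>0$ there is a compact subset of $\HH$ such that, whenever $n\in\Lambda$ and $|v|\le M\sqrt n$, it contains $f_{v,x}$ for all $x\in A$ outside a set of measure at most $\eta$.
\item If $|v^{(n)}|=o(\sqrt n)$, then $f_{v^{(n)},x}\to0$ in $\HH$, in measure on $A$.
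\end{enumerate}
\end{lemma}

\begin{proof}
By orthonormality, $\int_A|f_{v,x}(0)|^2dx\le|v|^2/n$. Also, $\sup_n|\kappa_n|$ is bounded outside a set of arbitrarily small measure. Markov's inequality and Lemma \ref{l.doubling} therefore give, for all $R,\eta>0$, a constant $C(R,\eta)$ such that
$$\Big|\Big\{x\in A:\ \sup_{|u|\le R}|f_{v,x}(u)|>C(R,\eta)\,|v|/\sqrt n\Big\}\Big|\le\eta\qquad\text{for all }n\text{ and }v.$$
This proves (b). For (a), apply it with $(k,2^{-k}\eta)$ for every $k\ge1$, and use Montel's theorem.
\end{proof}

\subsection{Zeros of the limit process}
For $f\in\HH\setminus\{0\}$, let $\mathcal R(f)$ be the number of simple zeros of $f$ in $(0,1)$. Let $\mathcal C(f)\in[0,\infty]$ be the number of non-real zeros with real part in $(0,1)$, with multiplicity. Put $\mathcal R(0)=\mathcal C(0)=0$.

\begin{lemma}\label{l.X}
The functions $\mathcal R$ and $\mathcal C$ are lower semicontinuous on $\HH$, and
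$$\E\mathcal R(X_x)=\frac{\rho(x)}{\sqrt3},\qquad \E\,\mathcal C(X_x)=\Big(1-\frac1{\sqrt3}\Big)\rho(x).$$
\end{lemma}

\begin{proof}
Semicontinuity follows from Hurwitz's theorem. A simple real zero stays real under small perturbations in $\HH$, because non-real zeros come in conjugate pairs.

The real zeros of $X$ are almost surely simple, and by the Kac--Rice formula their intensity is $\sqrt{-S''(0)}/\pi=1/\sqrt3$. It remains to show that $X$ has on average one complex zero per unit of real part.

By stationarity, $g(y)=\E\log|X(t+iy)|$ does not depend on $t\in\R$. A nonzero centered Gaussian vector $Y$ in $\R^2$ satisfies $\E\big|\log|Y|-\frac12\log\E|Y|^2\big|\le C$, since one of its principal components carries at least half of its variance. As $\E|X(iy)|^2=\sinh(2\pi y)/(2\pi y)$, we get $g(y)=\pi|y|+O(\log(2+|y|))$.

The zero counting measure of $X$ is the distributional Laplacian of $\frac1{2\pi}\log|X|$. By Fubini's theorem its mean is $\frac1{2\pi}\,dt\otimes g''(dy)$. In particular $g$ is convex, so $g'(\pm\infty)=\pm\pi$ and $g''$ has total mass $2\pi$.
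\end{proof}

\subsection{Growth of the orthonormal polynomials}\label{s.growth}
In the rest of this section and in Section \ref{s.chr}, $\mu$ is a fixed compactly supported measure with a nonzero absolutely continuous part. After an affine change of variable and a normalization, it is a probability measure on $[-1,1]$. We use standard facts on Jacobi matrices from \cite[Chapters 1 and 3]{SiB}. The recurrence is
\begin{equation}\label{e.rec}
xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1},\qquad p_{-1}=0,\quad 0<a_j\le1 .
\end{equation}
By a theorem of Dombrowski \cite{Dom}, $\inf_j a_j=0$ forces $\mu$ to be singular. Hence $a:=\inf_{j\ge1}a_j>0$.

For $z\in\Omega=\C\setminus[-1,1]$ put $d(z)=\dist(z,[-1,1])$ and
$$\psi_j(z)=\int\frac{p_j(t)}{t-z}\,d\mu(t),\qquad m=\psi_0 .$$
Every probability measure $\sigma$ on $[-1,1]$ satisfies
\begin{equation}\label{e.stieltjes}
\frac{d(z)}{(1+|z|)^2}\le\Big|\int\frac{d\sigma(t)}{t-z}\Big|\le\frac1{d(z)} .
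\end{equation}
For the lower bound, note that the points $t-z$ lie in a half-plane at distance $d(z)$ from $0$.

If $\deg F\le j$, orthogonality gives $F(z)\psi_j(z)=\int F(t)p_j(t)(t-z)^{-1}d\mu(t)$. Taking $F=p_j$ shows that $p_j\psi_j$ obeys the bounds \eqref{e.stieltjes}. Taking $F=F_v$ and $j=n$ shows that $|F_v\psi_n|\le|v|/d$. Therefore
\begin{equation}\label{e.growth}
|\psi_j(z)|\le\frac1{d(z)|p_j(z)|},\qquad |F_v(z)|\le\frac{(1+|z|)^2}{d(z)^2}\,|v|\,|p_n(z)|\qquad(z\in\Omega).
\end{equation}

Call $\Lambda$ \emph{convergent} if, along $\Lambda$, the measures $\nu_n$ have a weak limit $\nu$ and $-\frac1n\sum_{j=1}^n\log a_j$ has a limit $\ell$. Every infinite subset of $\N$ contains a convergent one. The leading coefficient of $p_n$ is $(a_1\cdots a_n)^{-1}$, so along a convergent $\Lambda$,
$$\frac1n\log|p_n(z)|\to\gamma(z):=\ell+\int\log|z-t|\,d\nu(t)$$
locally uniformly in $\Omega$. The convergence also holds in $L^1[-1,1]$, since $t\mapsto\log|\cdot-t|$ is continuous into that space. Taking $F_v=1$ in \eqref{e.growth} gives $\gamma\ge0$ on $\Omega$. Since $\partial_y\gamma(x+iy)=\pi P_y*\nu(x)$, it follows that
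\begin{equation}\label{e.gamma}
\frac{\gamma(x+iy)}{\pi y}\ge\frac1y\int_0^yP_s*\nu(x)\,ds\qquad(x\in\R,\ y>0).
\end{equation}

\begin{lemma}\label{l.ac}
Let $\Lambda$ be convergent. If $w>0$ almost everywhere on an interval $I$, then $\nu$ is absolutely continuous on the closure of $I$.
\end{lemma}

\begin{proof}
The right side of \eqref{e.gamma} would be infinite at an atom, so $\nu$ has no atoms. We have $wp_n^2\le n$ outside a set of measure $1/n$, and hence $\gamma\le0$ almost everywhere on $I$. Moreover $\gamma(x+iy)=P_y*\gamma(x)$, because the same identity holds for each function $\log|\cdot-t|$. As $\gamma(t)\le\ell+\log(1+|t|)$, we get $\gamma(x+iy)\le C_Jy$ for $x$ in any compact interval $J$ in the interior of $I$. The right side of \eqref{e.gamma} tends weakly to $\nu$ as $y\to0$. So $\nu$ has a bounded density in the interior of $J$.
\end{proof}

\subsection{The complex roots}
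The next lemma is of a kind familiar from \cite{BSS}. We include the proof because $\mu$ need not be regular.

\begin{lemma}\label{l.complex}
Let $\Lambda$ be convergent, and let the vectors $v=v^{(n)}$ satisfy
\begin{equation}\label{e.T2}
\frac1n\sum_{\theta n\le j\le n}v_j^2\to1-\theta\qquad\text{for every rational }\theta\in[0,1).
\end{equation}
Then $\frac1n\sum_{F_v(z)=0}\delta_z\to\nu$ weakly on $\C$.
\end{lemma}

\begin{proof}
Let $h_n=\frac1n\log|F_v|$. By \eqref{e.growth}, $h_n\le\gamma+o(1)$ locally uniformly in $\Omega$. By the maximum principle, the $h_n$ are locally uniformly bounded above in $\C$.

By interlacing, $-p_k/(a_{k+1}p_{k+1})$ is an integral of the form \eqref{e.stieltjes}. Hence $|p_{k+1}/p_k|\le9/a$ on $|z|=2$. Cauchy's formula and \eqref{e.growth} give
$$|v_j|=\Big|\frac1{2\pi i}\oint_{|z|=2}F_v\psi_j\,dz\Big|\le2\Big(\frac9a\Big)^{n-j}\max_{|z|=2}\Big|\frac{F_v}{p_n}\Big| .$$
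For each $\theta<1$ and large $n$, some $j\ge\theta n$ has $|v_j|\ge1/2$. Thus $\liminf_n\max_{|z|=2}(h_n-\gamma)\ge0$.

We now use the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{Ho}. They show that every subsequence of $(h_n)$ has a further subsequence converging in $L^1_{\rm loc}(\C)$ to a subharmonic $h$, with $h\le\gamma$ in $\Omega$ and $\max_{|z|=2}(h-\gamma)\ge0$. Since $\gamma$ is harmonic in the connected set $\Omega$, the maximum principle gives $h=\gamma$ there. So $h_n\to\gamma$ in $L^1_{\rm loc}(\C)$. Taking Laplacians gives vague convergence to $\nu$. The measures have mass at most $1=\nu(\C)$, so the convergence is weak.
\end{proof}

\section{Proof of the asymptotics for Christoffel functions, Theorem \ref{t.chr}}\label{s.chr}

The proof has three steps.
\begin{itemize}
\item Step 1: express $wK_n/n$ through the boundary values of certain Herglotz functions $M_j$, and bound its integral from above.
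\item Step 2: bound the same expression from below at height $y>0$.
\item Step 3: compare the two heights by convexity. The bounds match, which forces strong convergence.
\end{itemize}

There is nothing to prove if $w=0$ almost everywhere. Convergence in measure can be checked along subsequences, so we may assume the setting of Section \ref{s.growth} with $\Lambda$ convergent.

Let $\Sigma$ be the set of $x$ at which $m$ has a finite nontangential limit $m(x)$ from above, with $\Im m(x)>0$. It coincides with $\{w>0\}$ up to a null set, and we take $w=\Im m/\pi$ on $\Sigma$. Let $q_j(z)=\int\frac{p_j(z)-p_j(t)}{z-t}d\mu(t)$, so that $\psi_j=q_j+mp_j$. We use \cite[Theorem 1.2]{ELS}, together with its matrix version from \cite[Section 1]{ELS} evaluated at the origin.

\begin{theorem}[Eichinger--Luki\'c--Simanek]\label{t.els}
Let $x\in\Sigma$ and $\tau_n=w(x)K_n(x,x)$. Then, locally uniformly in $(u,u')\in\C^2$,
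$$\frac{K_n(x+u/\tau_n,x+u'/\tau_n)}{K_n(x,x)}\to S(u-u').$$
Moreover, $\sum_{j\le n}p_j(x)q_j(x)/K_n(x,x)\to-\Re m(x)$ and $\sum_{j\le n}q_j(x)^2/K_n(x,x)\to|m(x)|^2$.
\end{theorem}

\subsection{Step 1: The upper bound}
Put $M_j=-a_{j+1}\psi_{j+1}/\psi_j$. By coefficient stripping \cite[Section 3.2]{SiB},
\begin{equation}\label{e.M}
M_j(z)=a_{j+1}^2\int\frac{d\sigma_j(t)}{t-z}
\end{equation}
for a probability measure $\sigma_j$ on $[-1,1]$. It is the spectral measure of the Jacobi matrix with its first $j+1$ rows and columns deleted.

Let $z=x+iy$ with $y>0$. The $\psi_j(z)$ satisfy the recurrence \eqref{e.rec} at $z$, with the convention $a_0\psi_{-1}=-1$. Multiply it by $\overline{\psi_j}$ and take imaginary parts. With
$$W_j=-a_{j+1}\Im(\psi_{j+1}\overline{\psi_j})=|\psi_j|^2\Im M_j,\qquad W_{-1}=\Im m,$$
this gives
\begin{equation}\label{e.green}
W_{j-1}=W_j+y|\psi_j|^2=W_j\Big(1+\frac y{\Im M_j}\Big).
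\end{equation}
For $x\in\Sigma$, letting $y\to0$ gives $W_j(x)=\pi w(x)$. So $\psi_j(x)\ne0$ and $\Im M_j(x)=\pi w(x)/|\psi_j(x)|^2$. Since $\Im\psi_j(x)=\pi w(x)p_j(x)$, we obtain
\begin{equation}\label{e.pM}
w(x)p_j(x)^2\le\frac1{\pi\Im M_j(x)} .
\end{equation}

Write $\Av$ for $\frac1{2\pi n}\sum_{j=0}^n$, and define on $\Sigma$
$$H_n(x)=\Av\frac1{\Im M_j(x)}=\frac1{2\pi^2w(x)n}\sum_{j=0}^n|q_j(x)+m(x)p_j(x)|^2 .$$
By Theorem \ref{t.els}, the last sum is asymptotic to $2(\Im m(x))^2K_n(x,x)$. Hence
\begin{equation}\label{e.HK}
H_n(x)=(1+o(1))\,w(x)K_n(x,x)/n .
\end{equation}

Let $E\subset\Sigma$ be a compact set on which \eqref{e.HK} is uniform and which is null for the singular part of $\nu$. By Egorov's theorem and inner regularity, $|\Sigma\setminus E|$ can be made arbitrarily small. It therefore suffices to prove the theorem on $E$.

The measures $\frac1nK_n(x,x)d\mu(x)$ and $\nu_n$ have the same weak limit \cite{Si}. Since $E$ is closed,
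\begin{equation}\label{e.upper}
\limsup_n\int_EH_n\le\nu(E)=\int_E\rho .
\end{equation}

\subsection{Step 2: The lower bound off the real line}
Fix $0<y<1$, and let $z=x+iy$ with $x\in E$. By \eqref{e.growth} and \eqref{e.M}, $W_n(z)\le y^{-3}|p_n(z)|^{-2}$. So \eqref{e.green} gives
$$\sum_{j=0}^n\frac y{\Im M_j(z)}\ge\log\frac{W_{-1}(z)}{W_n(z)}\ge2\log|p_n(z)|+\log\big(y^3\Im m(z)\big).$$
For $x,t\in E$ put
$$\alpha_j(x)=\Im M_j(x+iy)+y^2,\qquad \beta_j(t)=\Im M_j(t)+y^2,\qquad G_n=\Av\frac1{\alpha_j},\qquad H_n^*=\Av\frac1{\beta_j}\le H_n .$$
By \eqref{e.M}, $\Im M_j(z)\ge a^2y/5$, and so $\alpha_j(x)\le(1+5y/a^2)\Im M_j(z)$. Together with \eqref{e.gamma}, this yields
\begin{equation}\label{e.lower}
\liminf_nG_n(x)\ge\rho_y(x):=\frac1{1+5y/a^2}\cdot\frac1y\int_0^yP_s*\rho(x)\,ds .
\end{equation}
Note that $\rho_y\to\rho$ in $L^1(\R)$ as $y\to0$.

\subsection{Step 3: Comparison of the two heights}
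Call a nonnegative quantity \emph{negligible} if its upper limit in $n$ tends to $0$ as $y\to0$. Let $\omega=P_y*\one_E$ and $E_y=\{x\in E:\omega(x)\ge1/2\}$. Then $\omega\to1$ almost everywhere on $E$ as $y\to0$. For functions $g_j(x,t)$ write
$$\langle g\rangle=\Av\int_{E_y}\int_Eg_j(x,t)P_y(x-t)\,dt\,dx .$$
By \eqref{e.M}, $\int_E\beta_j(t)P_y(x-t)\,dt\le\alpha_j(x)$. Hence
$$D:=\Big\langle\frac1\beta\Big(1-\frac\beta\alpha\Big)^2\Big\rangle=\Big\langle\frac1\beta\Big\rangle-2\Big\langle\frac1\alpha\Big\rangle+\Big\langle\frac\beta{\alpha^2}\Big\rangle\le\int_EH_n^*-\int_{E_y}(2\omega-1)G_n .$$
By \eqref{e.upper}, \eqref{e.lower} and Fatou's lemma,
$$\limsup_n\Big(D+\int_E(H_n-H_n^*)\Big)\le\int_E\rho-\int_{E_y}(2\omega-1)\rho_y .$$
The right side tends to $0$ as $y\to0$. Thus $D$ and $\int_E(H_n-H_n^*)$ are both negligible.

If $wp_j^2>1/(\pi y^2)$ at a point of $E$, then $\Im M_j<y^2$ there by \eqref{e.pM}, and so $1/\beta_j\le1/(2\Im M_j)$. Using \eqref{e.pM} again,
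$$\frac1n\sum_{j=0}^nwp_j^2\,\one_{\{wp_j^2>1/(\pi y^2)\}}\le4(H_n-H_n^*).$$
This proves the second assertion of the theorem.

For the first assertion, integrate the inequality
$$(\rho(t)-H_n(t))_+\le|\rho(t)-\rho_y(x)|+(\rho_y(x)-G_n(x))_++|G_n(x)-H_n^*(t)|$$
against $P_y(x-t)$ over $(x,t)\in E_y\times E$. The first term on the right gives a negligible contribution, since $\rho_y\to\rho$ and translation is continuous in $L^1$. The contribution of the second tends to $0$ as $n\to\infty$, by \eqref{e.lower} and dominated convergence. By the Cauchy--Schwarz inequality, the third contributes at most
$$\langle|1/\alpha-1/\beta|\rangle\le\Big(D\int_EH_n\Big)^{1/2},$$
which is negligible. The integral of the left side is at least
$$\int_E(\rho-H_n)_+-\int_E\rho\,(1-P_y*\one_{E_y}),$$
and the last integral tends to $0$ as $y\to0$. Hence $\int_E(\rho-H_n)_+\to0$. With \eqref{e.upper} this gives $H_n\to\rho$ in $L^1(E)$, and \eqref{e.HK} finishes the proof. \qed

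\section{Proof of Proposition \ref{p.L}}

(a) Condition (L1) holds because $w(\cdot+u/n)\to w$ in $L^1$. Condition (L3) is part of Theorem \ref{t.chr}. By the same theorem, every subsequence has a further one along which $\tau_n/n\to\rho$ almost everywhere on $A$. Along it, Theorem \ref{t.els} gives, for almost every $x\in A$,
\begin{equation}\label{e.kernel}
\frac{w(x)}nK_n\Big(x+\frac un,x+\frac{u'}n\Big)\to\rho(x)S(\rho(x)(u-u'))\qquad\text{for all }u,u'\in\C .
\end{equation}
Together with (L1), this gives (L2).

(b) Put $\kappa_n(x)=r_nQ'(r_nx)/n$. These functions are odd and nondecreasing. By \eqref{e.mrs} they are bounded on compact subsets of $(-1,1)$, uniformly in $n$. Hence $\int_J|\kappa_n(x+s/n)-\kappa_n(x)|\,dx=O(1/n)$ for compact intervals $J\subset(-1,1)$ and bounded $s$. Now (L1) follows from
$$\log\frac{w_n(x+u/n)}{w_n(x)}=-2\int_0^u\kappa_n(x+s/n)\,ds .$$

By \cite[Theorem 1.17]{LL1}, $|p_j(x)|e^{-Q(x)}|x^2-r_j^2|^{1/4}\le C$ for all real $x$ and $j\ge1$. This is also true for $j=0$, with $r_0=0$. After rescaling it reads
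\begin{equation}\label{e.LL}
|\varphi_j(x)|\le C\,|x^2-(r_j/r_n)^2|^{-1/4}.
\end{equation}
So for each $\ep>0$ the $\varphi_j$ are bounded in $L^3(\{\ep\le|x|\le1\})$, uniformly in $j$ and $n$. This gives (L3).

Finally, for $0<|x|<1$ we have
$$\frac{\tilde K_n(x,x)}n\to\rho_\alpha(x),\qquad
\frac{\tilde K_n\big(x+u/\tilde K_n(x,x),\,x+u'/\tilde K_n(x,x)\big)}{\tilde K_n(x,x)}\to S(u-u'),$$
the latter uniformly for bounded real $u,u'$. The first limit is \cite[Theorem 1.25]{LL1} combined with \cite[Lemma 3.2]{LPX2}. The second is the bulk universality theorem of \cite{LL2} for the class $\mathcal F(C^2)$. These sources sum over $j<n$, which makes no difference by \eqref{e.LL}. Condition (L2) follows. \qed

\section{Proof of the local law, Theorem \ref{t.local}}

We may assume $|B|>0$. Let $x,x'$ be uniformly distributed on $B$ and let $X'$ be a copy of $X$, with $x,x',\xi,X,X'$ independent. It suffices to prove that
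\begin{equation}\label{e.pair}
(f_{\xi,x},f_{\xi,x'})\to(X_x,X'_{x'})\qquad\text{in law in }\HH^2 .
\end{equation}
Indeed, \eqref{e.pair} shows that the mean of $\int_B\Phi(f_{\xi,x})dx$ tends to the claimed limit, and that its second moment tends to the square of that limit.

Since $\E|\xi|^2=n+1$, Lemma \ref{l.bound}(a) gives tightness. It remains to identify the joint law at finitely many real points $u$. By (L1), we may replace $f_{\xi,x}(u)$ by $n^{-1/2}\sum_j\xi_j\varphi_j(x+u/n)$, and likewise for $x'$. By the Cram\'er--Wold device, we need only consider sums
$$\sum_{j=0}^nc_j\xi_j,\qquad c_j=\frac1{\sqrt n}\sum_{i=1}^kt_i\varphi_j(y_i),$$
where each $y_i$ is $x+u_i/n$ or $x'+u_i/n$, and the real numbers $t_i,u_i$ are fixed.

By \eqref{e.lind}, we can choose $L_n\to\infty$ so slowly that
\begin{equation}\label{e.Ln}
\frac{L_n^2}n\sum_{j=0}^n\E\,\xi_j^2\one_{\{|\xi_j|>\sqrt n/L_n^2\}}\to0 .
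\end{equation}
Condition (L3) remains true at $x+u/n$, because $|(A+u/n)\setminus A|\to0$. Orthonormality gives $\iint\tilde K_n(s,t)^2ds\,dt\le n+1$, so $\frac1n\tilde K_n(x+u/n,x'+u'/n)\to0$ in measure on $B^2$. Passing to a subsequence of any given subsequence, we may assume that these limits and (L2) hold for almost every $(x,x')$, for the finitely many $u_i$. Condition on such a pair.

Then $\sum_jc_j^2$ converges to the variance of the corresponding combination of values of $X_x$ and $X'_{x'}$. Put $\varphi_j^*=\max_i|\varphi_j(y_i)|$, so that $c_j^2\le C(\varphi_j^*)^2/n$. In the Lindeberg sum
$$\sum_{j=0}^nc_j^2\,\E\,\xi_j^2\one_{\{|c_j\xi_j|>\ep\}},$$
the indices with $\varphi_j^*>L_n$ contribute $o(1)$ by (L3). The other indices contribute $o(1)$ by \eqref{e.Ln}. The Lindeberg--Feller theorem gives the required Gaussian limit, and integrating over $(x,x')$ proves \eqref{e.pair}. \qed

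\section{Proof of stability, Theorem \ref{t.robust}}\label{s.robust}

\subsection{Step 1: Typical sequences}
In the setting of Theorem \ref{t.main}, let $\Lambda$ be any convergent set. In the other two settings, let $\Lambda$ be any infinite set. For Theorem \ref{t.exp} we work with the rescaled polynomials, so that roots are counted in $I$.

In Theorem \ref{t.global} we have $d\mu/d\nu_\K>0$ $\nu_\K$-almost everywhere. By the Erd\H os--Tur\'an--Widom criterion $\mu$ is regular, and so $\nu_n\to\nu_\K$ \cite[Chapters 3 and 4]{ST}.

Thus Condition {\bf L} holds along $\Lambda$ in all three settings, by Proposition \ref{p.L}. Put
$$\pi_I=\int_{A\cap I}\rho .$$
In each setting, the centering term in $\Delta_n$ converges to $\pi_I/\sqrt3$. For Theorem \ref{t.main} this follows from Lemma \ref{l.ac}, which gives $Z_n(I)/n\to\nu(\bar I)=\pi_I$. For Theorem \ref{t.global} it holds because $d\nu_\K=\one_A\rho\,dx$.

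By Lemma \ref{l.X}, each of $\mathcal R$ and $\mathcal C$ is an increasing limit of bounded nonnegative Lipschitz functions on $\HH$. Let $\mathcal F$ be the countable family of these approximants. Call a deterministic sequence $(v^{(n)})_{n\in\Lambda}$ \emph{typical} if it satisfies \eqref{e.T2} and
$$\int_{A\cap J}\Phi(f_{v,x})\,dx\to\int_{A\cap J}\E\Phi(X_x)\,dx$$
for all $\Phi\in\mathcal F$ and all compact intervals $J$ with rational endpoints. By Lemma \ref{l.bound}(b) and the linearity of $v\mapsto f_{v,x}$, a typical sequence stays typical after a perturbation of norm $o(\sqrt n)$.

\subsection{Step 2: Counting real and non-real roots}
We claim that $\Delta_n\to0$ along every typical sequence. For an interval $I'$, let $N^{\rm r}(I')$ and $N^{\rm c}(I')$ be the numbers of real and of non-real roots of $F_v$ with real part in $I'$.

Let $J$ be a compact interval with rational endpoints in the interior of $I'$. A root $z$ of $F_v$ is counted by $\mathcal R(f_{v,x})$ or $\mathcal C(f_{v,x})$ only if $\Re z-1/n<x<\Re z$. So for large $n$,
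$$\frac{N^{\rm r}(I')}n\ge\int_{A\cap J}\mathcal R(f_{v,x})\,dx,\qquad \frac{N^{\rm c}(I')}n\ge\int_{A\cap J}\mathcal C(f_{v,x})\,dx .$$
Bound $\mathcal R$ and $\mathcal C$ from below by their approximants, and let $n\to\infty$. Then let the approximants and $J$ increase. Lemma \ref{l.X} gives
\begin{equation}\label{e.two}
\liminf_n\frac{N^{\rm r}(I')}n\ge\frac{\pi_{I'}}{\sqrt3},\qquad \liminf_n\frac{N^{\rm c}(I')}n\ge\Big(1-\frac1{\sqrt3}\Big)\pi_{I'} .
\end{equation}
On the other hand,
\begin{equation}\label{e.total}
\limsup_n\frac{N^{\rm r}(I)+N^{\rm c}(I)}n\le\pi_I .
\end{equation}
For Theorem \ref{t.main}, this follows from Lemma \ref{l.complex}, applied to the closed strip over $\bar I$. In the other two settings $\int_A\rho=1$. There \eqref{e.total} follows by applying \eqref{e.two} to the components of $\R\setminus I$, since $F_v$ has at most $n$ roots.

Together, \eqref{e.two} and \eqref{e.total} give $N^{\rm r}(I)/n\to\pi_I/\sqrt3$, which is the claim.

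\subsection{Step 3: Conclusion}
Suppose that the theorem fails. Then there are $c>0$, an infinite set $\Lambda$ and numbers $\delta_n\to0$ such that the events
$$\mathcal E_n=\{\dist(\xi,\B_n(\ep))<\delta_n\sqrt n\},\qquad n\in\Lambda,$$
have probability at least $c$. We may assume that $\Lambda$ is as in Step 1, and that all the $\xi^{(n)}$ are defined on one probability space.

Each of the countably many limits in the definition of a typical sequence holds for $\xi$ in probability. For \eqref{e.T2} this is the weak law of large numbers, which follows from \eqref{e.lind} by truncation and Chebyshev's inequality. For the others it is Theorem \ref{t.local}. After thinning $\Lambda$, the sequence $\xi$ is therefore almost surely typical.

With probability at least $c$, infinitely many $\mathcal E_n$ occur. Along those $n$ there are vectors $v^{(n)}\in\B_n(\ep)$ with $|v^{(n)}-\xi^{(n)}|=o(\sqrt n)$. They form a typical sequence, which contradicts Step 2. \qed

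\section{Proof of Theorems \ref{t.main}, \ref{t.global} and \ref{t.exp}}\label{s.main}

Write $\xi=(\xi_0,\dots,\xi_n)$. The same argument proves all three theorems.

\begin{proof}[Proof of {\rm(i)}]
Since $\Delta_n$ is bounded, it suffices to show that $\P(\xi\in\B_n(\ep))\to0$. Under \eqref{e.lind} this is immediate from Theorem \ref{t.robust}.

Now let the $\xi_j$ be centered, iid and in the domain of attraction of the normal law. Then $V(s)=\E\xi_0^2\one_{\{|\xi_0|\le s\}}$ is slowly varying, and there are $s_n\to\infty$ with $nV(s_n)/s_n^2\to1$ and $n\P(|\xi_0|>s_n)\to0$ \cite[Section XVII.5]{Fe}. The variables $\xi_j'=\xi_j\one_{\{|\xi_j|\le s_n\}}$ have mean $e_n\to0$ and variance $\sigma_n^2\sim V(s_n)$, which is bounded below for large $n$. Put $\eta_j=(\xi_j'-e_n)/\sigma_n$. For fixed $t\in(0,1)$ and large $n$,
$$\E\,\eta_j^2\one_{\{|\eta_j|>t\sqrt n\}}\le C\,\frac{V(s_n)-V(ts_n/2)}{V(s_n)}\to0 .$$
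So $\eta$ is a Lindeberg array. With probability tending to one,
$$|\xi/\sigma_n-\eta|=\sqrt{n+1}\,|e_n|/\sigma_n=o(\sqrt n).$$
The set $\B_n(\ep)$ is invariant under dilations, so Theorem \ref{t.robust} for $\eta$ gives the result.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} and {\rm(iii)}]
Under {\bf C2} the $\xi_j^2$ are uniformly integrable, so \eqref{e.lind} holds. Fix $\ep>0$. By Theorem \ref{t.robust} there is $\delta>0$ such that $\P(\dist(\xi,\B_n(\ep))\ge4\delta\sqrt n)\ge3/4$ for large $n$.

Take any $T$ with $\sup_j\E\xi_j^2\one_{\{|\xi_j|>T\}}\le\delta^2/8$, and put
$$\xi^T=(\xi_j\one_{\{|\xi_j|\le T\}})_{j\le n},\qquad R_n=|\xi-\xi^T|^2=\sum_{j=0}^n\xi_j^2\one_{\{|\xi_j|>T\}} .$$
By Markov's inequality, $\P(R_n>\delta^2n)\le1/4$. So with probability at least $1/2$, the vector $\xi^T$ lies in the compact set
$$\mathcal G_n=\{v\in[-T,T]^{n+1}:\ \dist(v,\B_n(\ep))\ge3\delta\sqrt n\}.$$
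By the bounded differences inequality \cite{McD}, the Hamming distance from $\xi^T$ to $\mathcal G_n$ is at least $s$ with probability at most $2\exp(-s^2/(n+1))$.

If $\xi\in\B_n(\ep)$ and $R_n\le\delta^2n$, then $\dist(\xi^T,\mathcal G_n)\ge2\delta\sqrt n$. The Hamming distance is then at least $\delta^2n/T^2$. Hence, for large $n$,
\begin{equation}\label{e.conc}
\P\big(|\Delta_n|>\ep,\ R_n\le\delta^2n\big)\le2\exp\Big(-\frac{\delta^4n}{2T^4}\Big).
\end{equation}

The summands of $R_n$ are independent, and are either identically distributed or bounded in $L^p$ for some $p>1$. In both cases the strong law of large numbers gives $\limsup_n R_n/n\le\delta^2/8$ almost surely. Now (ii) follows from \eqref{e.conc} and the Borel--Cantelli lemma.

Under {\bf C3}, take $T$ so large that also $\E\exp(\frac{c_0}2\xi_j^2\one_{\{|\xi_j|>T\}})\le e^{c_0\delta^2/8}$ for all $j$. Then $\P(R_n>\delta^2n)\le e^{-c_0\delta^2n/4}$ by Markov's inequality. With \eqref{e.conc}, this gives (iii).
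\end{proof}

\section{Proof of Theorem \ref{t.sharp}}\label{s.sharp}

\begin{proof}[Proof of {\rm(a)}]
Let $\Gamma_n=1+\sum_{j<n}\xi_j^2$. We first show that $\limsup_n\xi_n^2/\Gamma_n=\infty$ almost surely. This fact is due to Kesten \cite{Ke}, and we include a short proof.

Fix $M>0$. The function $g(s)=\E\min(\xi_0^2,Ms)$ is positive, concave and unbounded on $(0,\infty)$, with right derivative $M\P(\xi_0^2>Ms)$. Put
$$Y_n=\log g\big(\Gamma_n+\min(\xi_n^2,M\Gamma_n)\big)-\log g(\Gamma_n)\ge0 .$$
By concavity,
$$\E[Y_n\mid\xi_0,\dots,\xi_{n-1}]\le M\,\P(\xi_n^2>M\Gamma_n\mid\xi_0,\dots,\xi_{n-1}).$$
Consider the event that $\xi_n^2\le M\Gamma_n$ for all large $n$. On it, the right side is almost surely summable by the conditional Borel--Cantelli lemma, and so $\sum Y_n<\infty$ almost surely. But on this event the series eventually telescopes, and it diverges because $g(\Gamma_n)\to\infty$. So the event is null.

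Thus, almost surely, there is a subsequence along which $F_n/\xi_n=p_n+F_v$ with $|v|\to0$. The rest of the proof is deterministic. Condition {\bf L} holds along $\N$, with $\int_A\rho=1$. By Lemma \ref{l.bound}(b), we may thin the subsequence so that, for almost every $x\in A$, \eqref{e.kernel} holds and $F_v(x+\cdot/n)\to0$ in $\HH$.

Fix $R>0$. Let $D_n$ be the set of $x\in A$ such that $F_n$ has fewer than $R\rho(x)-1$ roots in $(x,x+R/n)$. We claim that $|D_n|\to0$. Suppose instead that $|D_n|>2\eta$ infinitely often, for some $\eta>0$. By Lemma \ref{l.bound}(a), the functions
$$\sqrt{w(x)}\,p_n(x+u/n),\qquad \sqrt{w(x)}\,a_{n+1}p_{n+1}(x+u/n)$$
lie in a fixed compact subset of $\HH$ for all $x\in A$ outside a set of measure $\eta$. So there is a set of $x$ of positive measure, each admitting a subsequence along which $x\in D_n$ and these two functions have limits $g_1$ and $g_2$.

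For almost every such $x$, the Christoffel--Darboux formula and \eqref{e.kernel} give
$$g_2(u)g_1(u')-g_1(u)g_2(u')=\frac1\pi\sin\big(\pi\rho(x)(u-u')\big).$$
So $g_1,g_2$ span the same space as $\sin(\pi\rho(x)u)$ and $\cos(\pi\rho(x)u)$. In particular, $g_1$ has at least $R\rho(x)-1$ simple zeros in $(0,R)$. Since $\sqrt{w(x)}F_n(x+\cdot/n)/\xi_n\to g_1$, this contradicts $x\in D_n$, and the claim follows.

Integrating the number of roots in $(x,x+R/n)$ over $x$, we get
$$\frac{R\,N_n(\R)}n\ge\int_{A\setminus D_n}(R\rho-1)\to R-|A| .$$
Letting $R\to\infty$ completes the proof.
\end{proof}

In the two remaining parts we define $\mu$ by its recurrence \eqref{e.rec}, with $b_j=0$ and $a_j\le1/2$. The Jacobi matrix then has norm at most $1$, so $\mu$ is supported in $[-1,1]$.

\begin{proof}[Proof of {\rm(b)}]
Let $a_j=1/2$, except that $a_{n_k}=n_k^{-3}$ along an increasing sequence $n_k\ge2^k$ chosen below. The Jacobi matrix contains arbitrarily long blocks with $a_j=1/2$, so the support is all of $[-1,1]$. Also $(a_1\cdots a_n)^{1/n}\to1/2$, the capacity of $[-1,1]$. Thus $\mu$ is regular.

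Let $n=n_k$, and let $y$ be a zero of $p_{n-1}$. Running \eqref{e.rec} backwards gives $p_j(y)=U_{n-2-j}(y)p_{n-2}(y)$ for $n_{k-1}\le j\le n-2$, where the $U_i$ are the Chebyshev polynomials of the second kind. Hence $|p_j(y)|\le Cn|p_{n-2}(y)|$ for all $j<n$, where $C$ depends only on $n_1,\dots,n_{k-1}$. Choose $n_k>\max(2C,n_{k-1}+2)$. Then
$$\sum_{j<n}|p_j(y)|<\frac{n^3}2|p_{n-2}(y)|=|p_n(y)| .$$
The sign of $p_n$ alternates along the $n-1$ zeros of $p_{n-1}$. So does the sign of every sum $\sum_{j\le n}\pm p_j$, which therefore has at least $n-2$ real roots.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Suppose that $a_j$ is nondecreasing with limit $1/2$. The recurrence coefficients then have bounded variation. By \cite{MN,MNT85}, $\mu$ is absolutely continuous on $(-1,1)$ with a positive continuous density, and the $p_j$ are uniformly bounded on compact subsets of $(-1,1)$. By induction from \eqref{e.rec}, $|p_j(\pm1)|$ is nondecreasing. So $\sum_jp_j(\pm1)^2=\infty$, and $\mu$ has no atoms at $\pm1$. Thus $\mu$ satisfies the hypotheses of Theorem \ref{t.dnv}.

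Fix $1/2<\lambda_1<\lambda_2<\cdots$ with limit $1$. Put $a_j=\lambda_k/2$ for $n_{k-1}<j\le n_k$, where $n_0=0$ and the $n_k$ are chosen inductively. Given $n_1,\dots,n_{k-1}$, let $\mu^{(k)}$ be the measure obtained by keeping $a_j=\lambda_k/2$ for all $j>n_{k-1}$. By the previous paragraph and scaling, Theorem \ref{t.global} applies to $\mu^{(k)}$, whose support is $[-\lambda_k,\lambda_k]$. For this measure,
$$\frac{\E N_n(I)}n\to\frac2{\pi\sqrt3}\arcsin\frac1{2\lambda_k}>\frac{\nu_{[-1,1]}(I)}{\sqrt3}.$$
Choose $n_k>n_{k-1}$ so that the inequality in (c) holds for $\mu^{(k)}$ at $n=n_k$. The measures $\mu$ and $\mu^{(k)}$ have the same polynomials $p_0,\dots,p_{n_k}$, so it holds for $\mu$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANW} A. Aguirre, H. H. Nguyen and J. Wang, \emph{Concentration of the number of real roots of random polynomials}, arXiv:2402.08773.

\bibitem{AP} J. Angst and G. Poly, \emph{Variations on Salem--Zygmund results for random trigonometric polynomials: application to almost sure nodal asymptotics}, Electron. J. Probab. 26 (2021); arXiv:1912.09928.

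\bibitem{ALS} A. Avila, Y. Last and B. Simon, \emph{Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with absolutely continuous spectrum}, Anal. PDE 3 (2010), 81--108.

\bibitem{BSS} H.-P. Blatt, E. B. Saff and M. Simkani, \emph{Jentzsch--Szeg\H o type theorems for the zeros of best approximants}, J. London Math. Soc. 38 (1988), 307--316.

\bibitem{Das} M. Das, \emph{Real zeros of a random sum of orthogonal polynomials}, Proc. Amer. Math. Soc. 27 (1971), 147--153.

\bibitem{DS} P. Deift and B. Simon, \emph{Almost periodic Schr\"odinger operators III}, Comm. Math. Phys. 90 (1983), 389--411.

\bibitem{DLNNP} Y. Do, D. Lubinsky, H. H. Nguyen, O. Nguyen and I. Pritsker, \emph{Real roots of random orthogonal polynomials with exponential weights}, arXiv:2212.14544.

\bibitem{DNV} Y. Do, O. Nguyen and V. Vu, \emph{Random orthonormal polynomials: local universality and expected number of real roots}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2012.10850.

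\bibitem{Dom} J. Dombrowski, \emph{Quasitriangular matrices}, Proc. Amer. Math. Soc. 69 (1978), 95--96.

\bibitem{ELS} B. Eichinger, M. Luki\'c and B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Fl} H. Flasche, \emph{Expected number of real roots of random trigonometric polynomials}, Stochastic Process. Appl. 127 (2017), 3928--3942.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{IM} I. A. Ibragimov and N. B. Maslova, \emph{On the expected number of real zeros of random polynomials I}, Theory Probab. Appl. 16 (1971), 228--248.

\bibitem{IKM} A. Iksanov, Z. Kabluchko and A. Marynych, \emph{Local universality for real roots of random trigonometric polynomials}, Electron. J. Probab. 21 (2016); arXiv:1601.05740.

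\bibitem{Kac} M. Kac, \emph{On the average number of real roots of a random algebraic equation}, Bull. Amer. Math. Soc. 49 (1943), 314--320.

\bibitem{Ke} H. Kesten, \emph{Sums of random variables with infinite expectation} (Problem 5716), Amer. Math. Monthly 78 (1971), 305--308.

\bibitem{Ko} S. Kotani, \emph{Generalized Floquet theory for stationary Schr\"odinger operators in one dimension}, Chaos Solitons Fractals 8 (1997), 1817--1854.

\bibitem{LL1} E. Levin and D. S. Lubinsky, \emph{Orthogonal Polynomials for Exponential Weights}, Springer, 2001.

\bibitem{LL2} E. Levin and D. S. Lubinsky, \emph{Universality limits for exponential weights}, Constr. Approx. 29 (2009), 247--275.

\bibitem{LPX1} D. S. Lubinsky, I. E. Pritsker and X. Xie, \emph{Expected number of real zeros for random linear combinations of orthogonal polynomials}, Proc. Amer. Math. Soc. 144 (2016), 1631--1642.

\bibitem{LPX2} D. S. Lubinsky, I. E. Pritsker and X. Xie, \emph{Expected number of real zeros for random orthogonal polynomials}, Math. Proc. Cambridge Philos. Soc. 164 (2018), 47--66; arXiv:1507.01258.

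\bibitem{MN} A. M\'at\'e and P. Nevai, \emph{Orthogonal polynomials and absolutely continuous measures}, in Approximation Theory IV, Academic Press, 1983, 611--617.

\bibitem{MNT85} A. M\'at\'e, P. Nevai and V. Totik, \emph{Asymptotics for orthogonal polynomials defined by a recurrence relation}, Constr. Approx. 1 (1985), 231--248.

\bibitem{MNT91} A. M\'at\'e, P. Nevai and V. Totik, \emph{Szeg\H o's extremum problem on the unit circle}, Ann. of Math. 134 (1991), 433--453.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem{NZ} H. H. Nguyen and O. Zeitouni, \emph{Exponential concentration for the number of roots of random trigonometric polynomials}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

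\bibitem{Si} B. Simon, \emph{Weak convergence of CD kernels and applications}, Duke Math. J. 146 (2009), 305--330.

\bibitem{SiB} B. Simon, \emph{Szeg\H o's Theorem and Its Descendants}, Princeton Univ. Press, 2011.

\bibitem{ST} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge Univ. Press, 1992.

\bibitem{To} V. Totik, \emph{Asymptotics for Christoffel functions for general measures on the real line}, J. Anal. Math. 81 (2000), 283--303.

\end{thebibliography}
\end{document}
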